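\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\poly}{poly}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}

\title[Isomorphism of Cayley graphs is PSPACE-hard]{Isomorphism of succinctly given Cayley graphs is PSPACE-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every prime $p$, it is PSPACE-hard to decide whether two Cayley graphs over the group $C_p^k$ are isomorphic, when the connection sets are given as unions of subcubes. Hence, unless the polynomial hierarchy collapses, the isomorphism problem for these graphs has no solution of the kind found by Muzychuk for circulant graphs. We also prove PSPACE-hardness for Cayley graphs of a fixed valency given by generating permutations.
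\end{abstract}

\maketitle

\section{Introduction}

A {\it connection set} in a finite group $G$ is a subset $S=S^{-1}$ not containing the identity. The {\it Cayley graph} $\Cay(G,S)$ has vertex set $G$ and edges $\{g,gs\}$, $s\in S$. The isomorphism problem for Cayley graphs asks for a necessary and sufficient condition on $S$ and $T$ under which $\Cay(G,S)\cong\Cay(G,T)$. An obvious sufficient condition is that an automorphism of $G$ takes $S$ to~$T$.\medskip

For cyclic groups, the problem was solved by Muzychuk \cite{M04}. He proved that two isomorphic circulant graphs on $n$ vertices are isomorphic via a {\it generalized multiplier}. Such a permutation is specified by at most $\log_2 n$ residues and can be evaluated in time $\poly(\log n)$. For elementary abelian groups, Babai and Frankl \cite{BF} asked whether the obvious condition is necessary. It is not, as was shown by Nowitz \cite{N} for $p=2$ and by Muzychuk \cite{M03} for odd~$p$; the rank of the examples was later reduced by Spiga \cite{Sp} and Somlai \cite{So}. To our knowledge, no condition replacing it has been found for these groups. The aim of this paper is to show that, under a standard complexity assumption, there is no condition of Muzychuk's type.\medskip

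To this end, we specify a Cayley graph by a description of its connection set rather than by its adjacency matrix. A {\it subcube} of $\F_p^k$ is a subset obtained by prescribing the values of some coordinates. Thus for $p=2$, a list of subcubes is a disjunctive normal form.\medskip

\noindent{\bf Problem IEA($p$).} {\it Given connection sets $S,T\subseteq G=\F_p^k$, each as a union of listed subcubes, decide whether $\Cay(G,S)\cong\Cay(G,T)$.}\medskip

For permutation groups, it is natural simply to list the generators.\medskip

\noindent{\bf Problem IPG($d$).} {\it Given connection sets $S$ and $T$, each consisting of $d$ permutations and generating the same group $G$, decide whether $\Cay(G,S)\cong\Cay(G,T)$.}\medskip

Both problems can be solved in time exponential in a polynomial of the input length, by writing out the graphs and applying the algorithm of Babai \cite{B16}. The obvious condition is much easier to test. In the first problem, this test belongs to the second level of the polynomial hierarchy. In the second one, it takes polynomial time, because one can check each of the $d!$ bijections $S\to T$ by standard methods \cite{Se}.\medskip

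Several other problems on Cayley graphs are known to be hard for such input. Jerrum \cite{J} proved that the problem of the shortest word in given permutations is PSPACE-complete, and Godsil and Rooney \cite{GR} proved hardness results for the clique number and the chromatic number. The result closest to ours is due to Das, Scharpfenecker and Tor\'an \cite{DST}: isomorphism of {\it arbitrary} graphs given by circuits or by normal forms is PSPACE-hard. We know of no earlier result of this kind for Cayley graphs, or even for vertex-transitive ones. Our main results are as follows; all reductions are polynomial-time many-one reductions.

\begin{theorem}\label{main1}
For every prime $p$, the Problem {\rm IEA($p$)} is $\PSPACE$-hard.
\end{theorem}

\begin{theorem}\label{main2}
There is a constant $d$ such that the Problem {\rm IPG($d$)} is $\PSPACE$-hard, even if $G$ is a $2$-group.
\end{theorem}

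By a {\it short criterion} for a family of groups, we mean an equivalence
$$
\Cay(G,S)\cong\Cay(G,T)\quad\Leftrightarrow\quad
\exists y_1\,\forall y_2\,\cdots\ \Phi(y_1,\ldots,y_c)
$$
with a fixed number $c$ of quantifiers. Here the $y_i$ are strings of length $\poly(\log|G|)$, and $\Phi$ is computed by an algorithm running in time $\poly(\log|G|)$ that may test elements for membership in $S$ and~$T$. Muzychuk's theorem gives a short criterion for cyclic groups: there exists a generalized multiplier that preserves adjacency and nonadjacency of all pairs. A short criterion for the groups $C_p^k$ would put the Problem IEA($p$) in the $c$th level of the polynomial hierarchy. Thus Theorem~\ref{main1} has the following consequence.

\begin{corollary}
If for some prime $p$ the groups $C_p^k$, $k\ge1$, admit a short criterion, then the polynomial hierarchy collapses and equals $\PSPACE$.
\end{corollary}

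We do not know whether the two problems above belong to PSPACE, and we make no claim about graphs given by adjacency matrices. The exact complexity can be found for the following colored version of the first problem.\medskip

\noindent{\bf Problem IAS($p$).} {\it Given affine subspaces $S_1,\ldots,S_m$ and $T_1,\ldots,T_m$ of $\F_p^k$, decide whether there is a permutation $\varphi$ of $\F_p^k$ such that $\varphi(x+S_j)=\varphi(x)+T_j$ for all $x$ and~$j$.}

\begin{theorem}\label{main3}
For every prime $p$, the Problem {\rm IAS($p$)} is $\PSPACE$-complete.
\end{theorem}

The proofs are organized as follows. As in the examples of \cite{M03,Sp,So}, we take $G=B\times A$ and look for isomorphisms of the form $(x,a)\mapsto(x,a+f(x))$. The function $f$ must then satisfy equations each of which prescribes one difference of one linear combination of its components. In Section~\ref{systems}, we show that these very special equations can express arbitrary linear relations between directional derivatives. In Section~\ref{programs}, a computation is encoded by such relations: a tape corresponds to a mixed derivative, and a step to an equality of two derivatives. The idea of representing a machine by binomials is taken from Mayr and Meyer~\cite{MM}, and that of ignoring the direction of deterministic steps is standard, see \cite{LP}. What is specific here is that in characteristic $p$, a product of $p$ derivatives is a linear combination of first derivatives. This lets first order equations build a tape of any length. The graphs are constructed in Section~\ref{graphs}, and the theorems are proved in Sections~\ref{proofs} and~\ref{upper}.

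\section{Linear systems over a group}\label{systems}

\subsection{Notation.}
We fix a prime $p$ and set $\F=\F_p$. Let $B$ be a finite group. The functions $B\to\F$ form a left module over the group algebra $\F B$, where
$$
(bf)(x)=f(xb).
$$
Elements of $\F$ are identified with constant functions. For $g\in B$ of order $p$, we set
$$
\partial_g=-\sum_{c\in\F^\times}c^{-1}(g^c-1)\in\F B.
$$
In particular, $\partial_g=g-1$ if $p=2$. Given $f$ and $x$, let $U$ be the polynomial of degree less than $p$ such that $U(c)=f(xg^c)$ for all $c\in\F$. Then
\begin{equation}\label{der}
(\partial_gf)(xg^c)=U'(c).
\end{equation}
Indeed, it suffices to check this for $c=0$ and a monomial $U$ of degree~$i$. For $i=0$ both sides vanish. For $1\le i<p$, the sum $-\sum_{c\ne0}c^{i-1}$ equals $1$ if $i=1$ and $0$ otherwise.

\begin{lemma}\label{product}
Let $g_1,\ldots,g_p$ be a basis of an elementary abelian $p$-subgroup of $B$. Then $\partial_{g_1}\cdots\partial_{g_p}$ is a linear combination of the elements $\partial_g$, where $g$ runs over the nonidentity elements of this subgroup.
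\end{lemma}

\begin{proof}
If $p=2$, then $\partial_{g_1}\partial_{g_2}=\partial_{g_1g_2}-\partial_{g_1}-\partial_{g_2}$. Let $p$ be odd. Then $\sum_{c\ne 0}c^{-1}=0$ and hence $\partial_g=-\sum_{c\ne0}c^{-1}g^c$. For $v\in(\F^\times)^p$, write $g(v)=g_1^{v_1}\cdots g_p^{v_p}$. Every element of $(\F^\times)^p$ is uniquely written as $cv$ with $c\in\F^\times$ and $v_1=1$. Since $c^p=c$, we obtain
$$
\partial_{g_1}\cdots\partial_{g_p}
=-\sum_{v:\,v_1=1}\ \sum_{c\ne0}\frac{g(v)^c}{c\,v_1\cdots v_p}
=\sum_{v:\,v_1=1}\frac{\partial_{g(v)}}{v_1\cdots v_p},
$$
as required.
\end{proof}

\subsection{Two kinds of systems.}
Let $f_1,\ldots,f_r$ be unknown functions $B\to\F$. A {\it differential system} over $B$ is a list of equations
\begin{equation}\label{diff}
\sum_{j\in J}\gamma_j\,\partial_{g_j}f_{i_j}=z,
\end{equation}
where $J\ne\varnothing$, $\gamma_j\in\F^\times$, $z\in\F$, and each $g_j\in B$ has order~$p$. The summands are called {\it terms}; the index sets $J$ of different equations are taken to be disjoint. A {\it difference system} over $B$ is a list of equations
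\begin{equation}\label{simple}
\lambda_j\bigl(f(xb_j)-f(x)\bigr)=z_j\quad\text{for all }x\in B,\qquad j=1,\ldots,m,
\end{equation}
where $f=(f_1,\ldots,f_r)$, $\lambda_j$ is a nonzero linear form on $\F^r$, $z_j\in\F$, and $b_j\in B$ has order~$p$.\medskip

With a differential system over $B$ we associate a difference system over $B\times\langle\tau\rangle$, where $\tau$ has order~$p$. Its unknowns are the $f_i$ and new functions $u_{j,c}$, one for each term $j$ and each $c\in\F^\times$. Set
$$
h_j=\sum_{c\ne0}c^{-1}(u_{j,c}-f_{i_j}).
$$
The equations are
\begin{align}
(\tau-1)f_i&=0&&\text{for all }i,\label{e1}\\
(\tau g_j^c-1)u_{j,c}&=0&&\text{for all }j,c,\label{e2}\\
(g_j-1)\Bigl(f_{i_j}+\sum_{c\ne0}u_{j,c}\Bigr)&=0&&\text{for all }j,\label{e3}\\
(\tau-1)\sum_{j\in J}\gamma_jh_j&=z&&\text{for each equation \eqref{diff}}.\label{e4}
\end{align}
If each equation \eqref{diff} has at most $t$ terms, then each linear form occurring here involves at most $pt$ unknowns.

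\begin{lemma}\label{encode}
A differential system is solvable if and only if the associated difference system is solvable. Moreover, for every solution of the latter, the restrictions of the $f_i$ to $B$ form a solution of the former.
\end{lemma}

\begin{proof}
When a term $j$ is fixed, we write $g$, $u_0$, $u_c$, $h$ for $g_j$, $f_{i_j}$, $u_{j,c}$,~$h_j$.

Let the $f_i$ solve the differential system. For $x\in B$ and $y\in\F$, set
$$
f_i(x\tau^y)=f_i(x)\quad\text{and}\quad u_c(x\tau^y)=u_0(xg^{-cy}).
$$
Then \eqref{e1} and \eqref{e2} hold. The value of $\sum_{c\in\F}u_c$ at $x\tau^y$ is zero if $y=0$, and otherwise is the sum of $u_0$ over the coset $x\langle g\rangle$. This proves~\eqref{e3}. Finally,
$$
h(x\tau^y)=\sum_{c\ne0}c^{-1}\bigl(u_0(xg^{-cy})-u_0(x)\bigr)=y\,(\partial_gu_0)(x);
$$
for $y\ne0$, this follows by taking $-cy$ as the summation variable. Therefore $(\tau-1)h=\partial_gu_0$, and \eqref{e4} follows from~\eqref{diff}.

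Conversely, assume that \eqref{e1}--\eqref{e4} hold. Fix a term and a point $x\in B\times\langle\tau\rangle$. By \eqref{e1} and \eqref{e2}, there are polynomials $U_c$ of degree less than $p$ such that
$$
u_c(xg^s\tau^y)=U_c(s-cy)\quad\text{for all }c,s,y\in\F.
$$
The right-hand side has degree less than $p$ in each of $s$ and~$y$. By~\eqref{der}, the operators $\partial_g$ and $\partial_\tau$ act on it as the partial derivatives. Now \eqref{e3} gives $\sum_{c\in\F}U'_c(s-cy)=0$, whence
$$
(\partial_\tau h)(xg^s\tau^y)=-\sum_{c\ne0}U'_c(s-cy)=U'_0(s)=(\partial_gu_0)(xg^s\tau^y).
$$
Thus $\partial_\tau h_j=\partial_{g_j}f_{i_j}$ for all~$j$. On the other hand, \eqref{e4} and \eqref{der} imply that $\partial_\tau\sum_{j\in J}\gamma_jh_j=z$. This yields~\eqref{diff}.
\end{proof}

\section{Programs}\label{programs}

\subsection{Definitions.}
Let $I$ be a finite set of {\it cells} and $\Sigma$ a finite alphabet. Set
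$$
\Lambda=(I\times\Sigma)\cup\{\ast\},
$$
where $\ast$ is an extra point. A {\it tape} is a set $Z\subseteq\Lambda$ containing $\ast$ and at most one point of $\{i\}\times\Sigma$ for each $i\in I$. Thus a cell either holds one symbol or is empty. A {\it configuration} is a pair $(q,Z)$, where $Z$ is a tape and $q$ belongs to a finite set of {\it states}. There are three distinguished states $q_0$, $q_+$,~$q_-$.\medskip

An {\it instruction} is a tuple $(q,X,\pi,Y,q')$, where $q,q'$ are states, $q\ne q_\pm$, and one of the following holds:
\begin{enumerate}
\item[(I1)] $X=\{(i,\alpha)\}$ and $Y=\{(i,\beta)\}$ for some $i,\alpha,\beta$, and $\pi=1$;
\item[(I2)] $X=\{\ast\}$, $Y$ is a tape with $|Y|=p$, and $\pi=1$;
\item[(I3)] $p=2$, $X=Y=\{\ast\}$, and $\pi$ is an involution of $\Lambda$ that fixes $\ast$ and permutes the sets $\{i\}\times\Sigma$.
\end{enumerate}
It is {\it applicable} to $(q,Z)$ if $X\subseteq Z$. The result is $(q',Z')$, where
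$$
Z'=\pi(Z\setminus X)\cup Y.
$$
The step is {\it legal} if this union is disjoint and $Z'$ is a tape. So (I1) rewrites a cell, (I2) fills $p-1$ empty cells, and (I3) rearranges the tape.\medskip

A {\it program} is a set of instructions with two properties. First, at most one instruction is applicable to each configuration. Second, the sequence of steps starting at $(q_0,\{\ast\})$, called the {\it run}, is legal and ends in the state $q_+$ or~$q_-$. In the former case, the program {\it accepts}.

\subsection{The system of a program.}
Let $V$ be the elementary abelian $p$-group with basis $e_a$, $a\in\Lambda$, and let $\Pi$ be the group generated by the permutations occurring in a given program. Set
$$
B=V\rtimes\Pi,\qquad \pi e_a\pi^{-1}=e_{\pi(a)}.
$$
For $Z\subseteq\Lambda$, let $t_Z\in\F B$ be the product of the commuting elements $\partial_{e_a}$, $a\in Z$. Then $\pi t_Z=t_{\pi(Z)}\pi$. We take an unknown function $f_q$ for each state $q$, an equation
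\begin{equation}\label{step}
\pi t_Xf_q-t_Yf_{q'}=0
\end{equation}
for each instruction $(q,X,\pi,Y,q')$, and the two equations
\begin{equation}\label{ends}
t_{\{\ast\}}f_{q_0}=1,\qquad t_{\{\ast\}}f_{q_-}=0.
\end{equation}
This is a differential system over $B$, and the number of terms in each equation is bounded in terms of~$p$. Indeed, for (I1) this is obvious, and for (I2) it follows from Lemma~\ref{product}. For (I3), the involutions $\pi$ and $e_\ast$ commute, and $\pi t_{\{\ast\}}=\partial_{\pi e_\ast}-\partial_\pi$.

\begin{theorem}\label{run}
The system \eqref{step}, \eqref{ends} is solvable if and only if the program accepts.
\end{theorem}

\begin{proof}
Suppose that the $f_q$ form a solution. Consider a legal step from $(q,Z)$ to $(q',Z')$. Multiplying \eqref{step} on the left by $t_{\pi(Z\setminus X)}$, we obtain $\pi t_Zf_q=t_{Z'}f_{q'}$. By the first equation in \eqref{ends} and induction,
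\begin{equation}\label{one}
t_Zf_q=1\quad\text{for every configuration $(q,Z)$ of the run.}
\end{equation}
Since every tape contains $\ast$, the second equation in \eqref{ends} shows that the run does not end in~$q_-$.

Conversely, suppose that the run ends in $(q_+,Z_+)$. Write the elements of $B$ as $\rho v$ with $\rho\in\Pi$ and $v\in V$, and let $\xi_a(\rho v)$ be the exponent of $e_a$ in~$v$. Since $\rho v\pi=(\rho\pi)(\pi^{-1}v\pi)$, we have $\pi\xi_a=\xi_{\pi(a)}$. Therefore, by \eqref{der}, the functions $\xi_Z=\prod_{a\in Z}\xi_a$ satisfy
\begin{equation}\label{xi}
\pi\xi_Z=\xi_{\pi(Z)},\qquad
t_X\xi_Z=\begin{cases}\xi_{Z\setminus X}&\text{if }X\subseteq Z,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Denote by $\cC$ the set of all configurations from which a (possibly empty) sequence of legal steps leads to $(q_+,Z_+)$. We claim that the functions
$$
f_q=\sum_{Z:\,(q,Z)\in\cC}\xi_Z
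$$
form a solution.

Fix an instruction $(q,X,\pi,Y,q')$. Let $(q,Z)\in\cC$ and $X\subseteq Z$. Since $q\ne q_+$, the sequence leading from $(q,Z)$ to $(q_+,Z_+)$ is nonempty. It begins with the given instruction, because no other one is applicable. So the result $(q',Z')$ belongs to $\cC$, and
\begin{equation}\label{match}
Y\subseteq Z',\qquad Z'\setminus Y=\pi(Z\setminus X).
\end{equation}
On the other hand, let $(q',Z')\in\cC$ and $Y\subseteq Z'$. In case (I1), the set $Z'\setminus Y$ does not meet $\{i\}\times\Sigma$, and in the other two cases it does not contain~$\ast$. Hence the union $Z=\pi^{-1}(Z'\setminus Y)\cup X$ is disjoint and is a tape. The instruction takes $(q,Z)$ legally to $(q',Z')$, and so $(q,Z)\in\cC$. These two correspondences are mutually inverse. In view of \eqref{xi} and \eqref{match}, this proves~\eqref{step}.

No configuration with the state $q_-$ belongs to $\cC$, so $f_{q_-}=0$. It remains to verify that $f_{q_0}=\xi_\ast$. Clearly, $(q_0,\{\ast\})\in\cC$. Let $(q_0,Z)\in\cC$, and compare the sequence of steps starting at $(q_0,Z)$ with the run. An instruction applicable to a configuration remains applicable if the tape is enlarged. By induction, the two sequences use the same instructions, and at each moment the tape of the former contains the tape of the latter and exactly $|Z|-1$ further points. Both sequences stop when the state $q_+$ is reached, and both end with the tape~$Z_+$. Thus $Z=\{\ast\}$.
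\end{proof}

\subsection{Simulation of Turing machines.}
Fix a PSPACE-complete language $L$ of nonempty words over a two-letter alphabet. Fix also a deterministic Turing machine $M$, with a single one-way infinite tape, that halts on all inputs and decides $L$ in polynomial space.

\begin{lemma}\label{simulate}
Given a nonempty word $w$, one can construct in polynomial time a program that accepts if and only if $w\in L$. Moreover, one can ensure either of the following:
\begin{enumerate}
\item[(1)] $\Pi=1$ (for any $p$);
\item[(2)] $\Pi$ is a $2$-group, and the number of states and the numbers of instructions of each type do not depend on $w$ (for $p=2$).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $I=\{1,\ldots,n\}$, where $n\ge|w|$ is a polynomially bounded multiple of $p-1$ exceeding the space used by $M$ on~$w$. The program starts with $n/(p-1)$ instructions (I2), which write $w$ followed by blanks. Its further states are the pairs $(q,i)$, where $q$ is a nonhalting state of $M$ and $i$ is the position of the head. For each such pair and each symbol, the transition of $M$ is an instruction (I1). Transitions into the accepting and rejecting states of $M$ lead to $q_+$ and $q_-$, respectively.

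(2) Identify the two input letters with two nonzero elements of the Klein group $E=\F_2^2$. Let $w=w_0\cdots w_{\ell-1}$. Take $I=\Z/N\Z$, where $N\ge4$ is a polynomially bounded power of~$2$ exceeding both $\ell+1$ and the space used by~$M$. Put $w_i=0$ for $\ell\le i<N$. The alphabet is $\Sigma=\Sigma_0\times E$, where $\Sigma_0$ is a fixed work alphabet. We use three involutions of $\Lambda$, which fix $\ast$ and take $(i,\alpha,\kappa)\in I\times\Sigma_0\times E$ to
$$
(-i,\alpha,\kappa),\qquad (1-i,\alpha,\kappa),\qquad (i,\alpha,\kappa+w_i),
$$
respectively. Denote the last one by $\pi_w$. They generate a subgroup of the wreath product of $E$ with the dihedral group of order $2N$, and hence a $2$-group.

The program imitates a machine whose head is always at the cell~$0$. Reading and writing are instructions (I1) for this cell. A move of the head is a rotation of the tape, which is performed by applying the first two involutions in the appropriate order. The nonempty cells form an interval, whose ends are marked in the component~$\Sigma_0$. To append a cell, the head goes to the right end and removes the mark of this end, after which an instruction (I2) fills the cell $1$ with a marked blank whose $E$-component is zero.

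The program starts by filling the cell $0$ with a blank, marked as both ends, with zero $E$-component. Then it repeats the following round. It goes to the left end, applies $\pi_w$, and inspects the $E$-component of the rightmost cell. If this component is nonzero, it returns to the left end, applies $\pi_w$ again (which restores zeros), and appends a cell. If the component is zero, the loop stops.

In a round with $i+1$ nonempty cells, the inspected component is~$w_i$. So the loop stops with $\ell+1$ nonempty cells, whose $E$-components are $w_0,\ldots,w_{\ell-1},0$. The program now simulates $M$ on this word, appending cells when necessary. By the choice of $N$, all steps are legal. Apart from the set $I$ and the three involutions, nothing in the program depends on~$w$.
\end{proof}

\section{Cayley graphs of a difference system}\label{graphs}

\subsection{Colored graphs.}
Two families $(S_j)$ and $(T_j)$ of subsets of a group $G$, with the same index set, are said to be {\it equivalent} if there is a permutation $\varphi$ of $G$ such that
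$$
\varphi(gS_j)=\varphi(g)T_j\quad\text{for all $g\in G$ and all $j$}.
$$
For connection sets, this means that $\varphi$ is an isomorphism from $\Cay(G,S_j)$ onto $\Cay(G,T_j)$ for every~$j$.\medskip

Given a difference system \eqref{simple} with $r\ge2$, set $A=\F^r$, $G=B\times A$, and
\begin{equation}\label{sets}
S_j^0=\{b_j\}\times\ker\lambda_j,\qquad T_j^0=\{b_j\}\times\lambda_j^{-1}(z_j).
\end{equation}

\begin{lemma}\label{directed}
The families $(S_j^0)$ and $(T_j^0)$ are equivalent if and only if the system \eqref{simple} is solvable.
\end{lemma}

\begin{proof}
Let $f$ be a solution and $\varphi_f(x,a)=(x,a+f(x))$. Then for $g=(x,a)$ and $a'\in\ker\lambda_j$,
$$
\varphi_f(g)^{-1}\varphi_f\bigl(g\cdot(b_j,a')\bigr)=\bigl(b_j,\,a'+f(xb_j)-f(x)\bigr).
$$
As $a'$ runs over $\ker\lambda_j$, the right-hand side runs over $T_j^0$. So $\varphi_f$ is an equivalence. Conversely, let $\varphi$ be an equivalence, and let $f(x)$ be the $A$-component of $\varphi(x,0)$. Since $(b_j,0)\in S_j^0$, we have $\varphi(x,0)^{-1}\varphi(xb_j,0)\in T_j^0$. This gives~\eqref{simple}.
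\end{proof}

We now pass to connection sets. If $p=2$, then the sets \eqref{sets} consist of involutions, and we put $S_j=S_j^0$ and $T_j=T_j^0$. If $p$ is odd, we assume that $B$ is elementary abelian with basis $v_1,\ldots,v_\nu$, $\nu\ge2$, and write it additively. In this case, we put
$$
S_j=S_j^0\cup(-S_j^0),\qquad T_j=T_j^0\cup(-T_j^0),
$$
and append to both families the sets $\{b,-b\}\times A$, where $b$ runs over the vectors $v_i$ and $v_i+v_l$, $i\ne l$.\medskip

Call a connection set $S$ {\it aperiodic} if $g\hat S\ne\hat S$ for all $g\ne1$, where $\hat S=S\cup\{1\}$. All the sets just defined are aperiodic. Indeed, for each of them, the subgroup $A$ is the only coset of $A$ in $G$ meeting $\hat S$ in exactly one point. Hence a left multiplication preserving $\hat S$ fixes this point.

\begin{lemma}\label{undirected}
The families $(S_j)$ and $(T_j)$ are equivalent if and only if the system \eqref{simple} is solvable.
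\end{lemma}

\begin{proof}
By Lemma~\ref{directed}, we may assume that $p$ is odd. If $f$ is a solution, then $\varphi_f$ is an equivalence: it takes the arcs defined by $S_j^0$ to those defined by $T_j^0$, and it preserves $B$-components.

Conversely, let $\varphi$ be an equivalence. Two vertices have the same neighbors in the Cayley graph with connection set $\{v_1,-v_1\}\times A$ if and only if their $B$-components coincide. So $\varphi$ induces a permutation $\psi$ of~$B$, and $\psi(x+b)-\psi(x)=\pm b$ for all $b$ of the form $v_i$ or $v_i+v_l$. Write
$$
\psi(x+v_i)-\psi(x)=\varepsilon_i(x)v_i.
$$
Since $\psi(x+2v_i)\ne\psi(x)$, we have $\varepsilon_i(x+v_i)=\varepsilon_i(x)$. For $l\ne i$, the vector $\varepsilon_i(x)v_i+\varepsilon_l(x+v_i)v_l$ equals $\pm(v_i+v_l)$. Therefore,
$$
\varepsilon_l(x+v_i)=\varepsilon_i(x)=\varepsilon_i(x+v_i).
$$
Thus all the functions $\varepsilon_i$ coincide, and being invariant under every $v_i$, they are equal to a constant $\varepsilon=\pm1$. The map $\varepsilon\varphi$ is also an equivalence, so we may assume that $\varepsilon=1$. Then $\varphi(x,0)=(x+\psi(0),f(x))$ for some function $f$, and
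$$
\bigl(b_j,\,f(x+b_j)-f(x)\bigr)\in T_j.
$$
Since $b_j\ne-b_j$, this element belongs to $T_j^0$. Hence $f$ is a solution.
\end{proof}

\subsection{Removing the colors.}
Let $S_1,\ldots,S_m$ be connection sets in an arbitrary finite group $G$. Let $H=H_1\times\cdots\times H_m$, where the $H_j$ are groups of pairwise distinct orders $n_j\ge3$. We define a connection set in $G\times H$ by
\begin{equation}\label{star}
S^\star=\bigcup_{j=1}^m\hat S_j\times(H_j\setminus\{1\}).
\end{equation}

\begin{lemma}\label{colors}
Let $(S_j)$ and $(T_j)$ be families of $m$ aperiodic connection sets in $G$. Then $\Cay(G\times H,S^\star)\cong\Cay(G\times H,T^\star)$ if and only if the families are equivalent.
\end{lemma}

\begin{proof}
If $\varphi$ is an equivalence, then $(g,h)\mapsto(\varphi(g),h)$ is an isomorphism. To prove the converse, consider an edge $\{(g,h),(g',h')\}$ of the first graph. The elements $h$ and $h'$ differ in exactly one coordinate~$j$, which we call the {\it type} of the edge. The three edges of a triangle have the same type. Therefore a clique containing our edge projects injectively into the coset $hH_j$. On the other hand, the vertex $(g',h')$ and the vertices $(g,h'')$ with $h''\in hH_j\setminus\{h'\}$ form a clique. So the largest clique containing an edge of type $j$ has exactly $n_j$ vertices.

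Next, the number of triangles containing our edge is
$$
(n_j-2)\,|g\hat S_j\cap g'\hat S_j|.
$$
Since $S_j$ is aperiodic, this number attains its maximum over the edges of type $j$ exactly when $g=g'$.

The same statements hold for the second graph. Hence every isomorphism preserves the types, and preserves the set of edges with $g=g'$. The connected components formed by the latter edges are the sets $\{g\}\times H$. Thus the isomorphism induces a permutation $\varphi$ of~$G$. Distinct elements $g$ and $g'$ are adjacent in $\Cay(G,S_j)$ if and only if an edge of type $j$ joins $\{g\}\times H$ to $\{g'\}\times H$, and similarly for~$T_j$. Consequently, $\varphi$ is an equivalence.
\end{proof}

\section{Proofs of Theorems~\ref{main1} and~\ref{main2}}\label{proofs}

Given a word $w$, we construct successively:
\begin{enumerate}
\item[(a)] a program as in Lemma~\ref{simulate};
\item[(b)] its differential system \eqref{step}, \eqref{ends};
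\item[(c)] the associated difference system \eqref{e1}--\eqref{e4};
\item[(d)] the families $(S_j)$ and $(T_j)$ in $G=(V\rtimes\Pi)\times\langle\tau\rangle\times A$;
\item[(e)] the sets $S^\star$ and $T^\star$ defined by \eqref{star} with $H_j=\F^{j+1}$.
\end{enumerate}
For odd $p$ we have $\Pi=1$, so the assumption needed for (d) holds. By Theorem~\ref{run} and Lemmas \ref{encode}, \ref{undirected} and~\ref{colors},
\begin{equation}\label{final}
w\in L\quad\Leftrightarrow\quad\Cay(G\times H,S^\star)\cong\Cay(G\times H,T^\star).
\end{equation}
The numbers of unknowns, of equations, and of the sets $S_j$ are polynomial in~$|w|$. It remains to check that the two graphs can be presented in the required form.

\begin{proof}[Proof of Theorem~\ref{main1}]
Use statement (1) of Lemma~\ref{simulate}. Then $G\times H=\F^k$ with $k=\poly(|w|)$. Each form $\lambda_j$ involves a number of coordinates bounded in terms of~$p$. Listing the admissible values of these coordinates, we write each of the sets $\hat S_j$ and $\hat T_j$ as a union of boundedly many subcubes. The set of nonzero vectors of $H_j$ is a union of $(p-1)(j+1)$ subcubes. Thus $S^\star$ and $T^\star$ are unions of polynomially many subcubes, which can be listed in polynomial time. The theorem follows from~\eqref{final}.
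\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $p=2$ and use statement (2) of Lemma~\ref{simulate}. Then the numbers $r$ and $m$ of unknowns and equations of the difference system do not depend on~$w$. Hence both $S^\star$ and $T^\star$ have the constant cardinality
$$
d=(2^{r-1}+1)\sum_{j=1}^m(2^{j+1}-1).
$$
The group $V\rtimes\Pi$ is a wreath product acting faithfully on $\Lambda\times\F$, and the other direct factors of $G\times H$ have constant order. So $G\times H$ is a $2$-group of permutations of polynomial degree, and the elements of $S^\star$ and $T^\star$ can be listed in polynomial time.

Each of the groups $\langle S^\star\rangle$ and $\langle T^\star\rangle$ contains $H$ and the kernels of all the forms $\lambda_j$. The kernels of two different forms occurring in \eqref{e1} span~$A$. Therefore both groups equal $\langle b_1,\ldots,b_m\rangle\times A\times H$. The graphs in \eqref{final} are disjoint unions of the same number of copies of the connected Cayley graphs of this group with respect to $S^\star$ and $T^\star$. So the latter graphs are isomorphic if and only if $w\in L$.
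\end{proof}

\begin{remark}{\rm
The construction also gives an unconditional statement. Let $w\in L$ in the proof of Theorem~\ref{main1}, and let $n$ be the number of cells. The proofs of Lemmas \ref{colors}, \ref{undirected} and~\ref{encode} show that, up to sign, a coordinate function of any isomorphism restricts on a coordinate subspace to the component $f_{q_+}$ of a solution. By \eqref{one}, this component has a nonzero partial derivative of order $n+1$. Since $k=\poly(n)$, there are $\delta>0$ and isomorphic Cayley graphs over $\F_p^k$, with $k$ arbitrarily large, such that every isomorphism between them is a polynomial map of degree at least~$k^\delta$.}
\end{remark}

\section{Proof of Theorem~\ref{main3}}\label{upper}

Carry out steps (a)--(c) of Section~\ref{proofs} with $\Pi=1$. Then the sets \eqref{sets} are affine subspaces, and by Lemma~\ref{directed} they form a positive instance of the Problem IAS($p$) if and only if $w\in L$. This proves the hardness. For the upper bound, we use the Sylow argument for regular subgroups that goes back to Babai~\cite{B77}.

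\begin{lemma}\label{sylow}
Let $(S_j)$ and $(T_j)$ be equivalent families of subsets of $\F^k$. Then there are bases $u_1,\ldots,u_k$ and $u'_1,\ldots,u'_k$ of $\F^k$ and an equivalence $\varphi$ such that
\begin{equation}\label{triangular}
\varphi(x+u_i)-\varphi(x)\in u'_i+\langle u'_1,\ldots,u'_{i-1}\rangle\quad\text{for all $x$ and $i$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be the group of translations of $\F^k$, and let $K$ be the group of all equivalences of $(T_j)$ with itself. For any equivalence $\varphi$ from $(S_j)$ to $(T_j)$, both $R$ and $R'=\varphi R\varphi^{-1}$ are $p$-subgroups of~$K$. Composing $\varphi$ with an element of $K$, we may assume that they lie in the same Sylow $p$-subgroup~$P$.

Being a transitive $p$-group, $P$ preserves a chain of partitions with classes of sizes $1,p,\ldots,p^k$. These partitions and their preimages under $\varphi$ are $R$-invariant, and hence are partitions into cosets of subspaces. So there are complete flags $(U_i)$ and $(U'_i)$ such that $P$ permutes the cosets of each $U'_i$, and $\varphi$ takes the cosets of $U_i$ to those of~$U'_i$. Choose $u_i\in U_i\setminus U_{i-1}$.

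Fix $i$, and denote by a bar the action on $\F^k/U'_{i-1}$. The elements of $\bar P$ fixing every coset of $U'_i$ form a normal subgroup~$N$, which meets each of $\bar R$ and $\bar R'$ in a group of order~$p$. Since $N\ne1$, it contains a nonidentity central element $\zeta$ of~$\bar P$. The groups $\bar R$ and $\bar R'$ are transitive and abelian, and hence self-centralizing. So both contain $\zeta$, and
$$
N\cap\bar R=\langle\zeta\rangle=N\cap\bar R'.
$$
The translation by $u_i$, conjugated by $\varphi$, induces a generator of $N\cap\bar R'$. Therefore it acts on $\F^k/U'_{i-1}$ as the translation by some vector $u'_i\in U'_i\setminus U'_{i-1}$. This proves~\eqref{triangular}.
\end{proof}

Every map $\varphi:\F^k\to\F^k$ satisfying \eqref{triangular} is a permutation. Indeed, if $y-x=c_1u_1+\cdots+c_iu_i$ with $c_i\ne0$, then $\varphi(y)-\varphi(x)$ belongs to $c_iu'_i+\langle u'_1,\ldots,u'_{i-1}\rangle$ and so is nonzero. By Lemma~\ref{sylow}, an instance of the Problem IAS($p$) is therefore positive if and only if $|S_j|=|T_j|$ for all $j$ and, for some pair of bases, there is a map $\varphi$ satisfying \eqref{triangular} and
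\begin{equation}\label{affine}
\varphi(x+s)-\varphi(x)\in T_j\quad\text{for all $x$, all $j$, and all $s\in S_j$.}
\end{equation}

The pairs of bases can be enumerated in polynomial space. Fix one of them. Since the $T_j$ are affine subspaces, conditions \eqref{triangular} and \eqref{affine} form a system of linear equations over $\F$ in the $kp^k$ coordinates of the values of~$\varphi$. Its size is $D=\poly(m,p^k)$, and each of its coefficients can be computed in space polynomial in the input length. Solvability of a linear system of size $D$ over a fixed prime field can be decided in space $O(\log^2D)$, see \cite{BDHM}. Running this algorithm and recomputing the coefficients whenever they are needed, we solve the Problem IAS($p$) in polynomial space.\qed

\end{document}
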